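\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\title{\bf Minimum Spanning Trees in Two Rounds\\ with Advice of Constant Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the distributed construction of a \emph{minimum spanning tree} (MST) with advice. An oracle that sees a weighted $n$-node network gives a binary string to each node. The nodes then exchange messages in synchronous rounds, and each of them must output the edge to its parent in a rooted MST. The size of the advice is the length of the longest string. Fraigniaud, Korman and Lebhar (SPAA 2007) proved that advice of constant size permits a solution in $O(\log n)$ rounds. Their work left open whether the size of the advice and the time can both be constant.

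We show that they can, and we find the smallest possible time. With advice of constant size, an MST of any network can be constructed in two rounds, using one-bit messages and no identifiers. One round, in contrast, requires advice of size $\Omega(\log n)$, even if messages are unbounded and identifiers and weights are distinct. We also show that, in networks with identifiers, a single bit of advice per node is enough for constant time with messages of $O(\log n)$ bits. None of our constants depends on the maximum degree.

\vspace*{0.4cm}
\noindent{\bf keywords:} minimum spanning tree, advice, local algorithm, labeling scheme
\end{abstract}

\section{Introduction}

The construction of a minimum spanning tree is a global task. Already in a ring, whether an edge belongs to the tree may depend on the weight of the opposite edge, so the nodes need linear time. It is natural to ask how much global information must be supplied to make the task local. If each node is told the port leading to its parent, no communication is needed, but this takes about $\log n$ bits per node. We show that a constant number of bits per node suffices, provided that the nodes may communicate for two rounds.

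\subsection{The model}

We use the framework of \cite{FKL}. The network is a simple connected undirected graph $G=(V,E)$ with $n$ nodes and with weights on the edges. The edges at a node of degree $d$ have port numbers $1,\dots,d$. Initially, a node knows the weight of the edge at each of its ports and, unless the network is anonymous, its own identifier. In a round, each node may send one message through each port, and it receives all messages sent to it. Algorithms are deterministic and local computation is unrestricted. In the LOCAL model, messages have arbitrary length. In the CONGEST model, identifiers are distinct, and identifiers, weights and messages have $O(\log n)$ bits. We write $[k]=\{1,\dots,k\}$, and logarithms are binary.

An \emph{$(m,t)$-advising scheme} for MST consists of an oracle and a distributed algorithm. The oracle sees the whole input and assigns to each node a string of at most $m$ bits, its \emph{advice}. The algorithm runs for at most $t$ rounds. Then one node declares itself the root and every other node outputs a port. These ports must be the parent pointers of an MST rooted at that node.

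\subsection{Our results}

Our main result is an $(O(1),2)$-advising scheme for MST (Theorem~\ref{t:two}). It works in anonymous networks, allows equal weights, and uses one-bit messages. The best previous time for advice of constant size was $O(\log n)$ \cite{FKL}. We then reduce the advice to one bit, obtaining a $(1,O(1))$-advising scheme in the CONGEST model (Theorem~\ref{t:one}). Finally, we prove that every $(m,1)$-advising scheme has $m=\Omega(\log n)$, even in the LOCAL model (Theorem~\ref{t:lower}).

Thus the optimal size of advice is $\Theta(\log n)$ for zero or one round, and $O(1)$ for two or more rounds. The constants in our upper bounds are large, and we have not tried to optimize them.

\subsection{Related work}

The distributed construction of an MST has been studied at least since the algorithm of Gallager, Humblet and Spira \cite{GHS}. In the CONGEST model, it can be done in time $O(D+\sqrt n\log^* n)$ in networks of diameter $D$ \cite{KP}, and this is optimal up to polylogarithmic factors \cite{PR}.

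The size of advice has served as a measure of difficulty for information dissemination \cite{FIP}, coloring \cite{FGIP} and many other tasks. The work closest to ours is that of Fraigniaud, Korman and Lebhar \cite{FKL}. They proved that the optimal \emph{average} length of advice for MST is $\Theta(\log n)$ for zero rounds and constant for one round. For the \emph{maximum} length, they gave an $(O(1),O(\log n))$-advising scheme, which spreads the description of an edge over a fragment of the tree and then collects it. We use their observation that a lightest edge leaving a fragment can be described by its rank at its endpoint, since all edges of smaller rank stay inside the fragment.

Balliu et al.\ \cite{BBK} solve several problems, including $3$-coloring, with one bit of advice per node, in time that depends on the maximum degree. They use patterns of ones to encode clusters and longer strings, and we use the same kind of device in Section~\ref{s:one}. For MST, the difficulty lies in large degrees, since in a graph of bounded degree a port number has constant length.

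Advice is trusted by the nodes. Certificates, which the nodes must verify, are more expensive: certifying an MST with polynomially bounded weights takes $\Theta(\log^2 n)$ bits per node \cite{KK}.

\section{Preliminaries}

We need two known tools, whose short proofs we include. The first is a form of the rounding method of Beck and Fiala \cite{BF}; see also Karp et al.\ \cite{KLR}.

\begin{lemma}\label{l:round}
Let $A$ be a nonnegative matrix with all column sums at most $\sigma$, where $\sigma>0$, and let its columns be partitioned into groups. Let $x$ be a nonnegative vector whose coordinates sum to $1$ in each group. Then there is a $0/1$ vector $y$ with exactly one $1$ in each group, such that $(Ay)_i\le (Ax)_i+2\sigma$ for every row $i$.
\end{lemma}

\begin{proof}
Suppose that $x$ has $f>0$ fractional coordinates. A group with a fractional coordinate has at least two of them, so there are at most $f/2$ such groups. Call a row \emph{active} if its entries in the fractional columns sum to more than $2\sigma$. There are fewer than $f/2$ active rows. Hence some nonzero vector supported on the fractional coordinates has sum zero in each group and is orthogonal to all active rows. Move $x$ in this direction until one more coordinate becomes $0$ or $1$, and repeat until no fractional coordinate remains.

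The value of a row does not change while the row is active. From the moment it becomes inactive, its value grows by at most $2\sigma$ in total.
\end{proof}

The second tool is a code for a memory with stuck bits, in the sense of Kuznetsov and Tsybakov \cite{KT}. The reader of such a code need not know which bits were stuck.

\begin{lemma}\label{l:code}
For each $j\ge 3$, there is a function $f_j:\{0,1\}^{8j}\to\{0,1\}^{j+2}$ with the following property. If at most $4j$ input bits are fixed arbitrarily, the other bits can be set so that $f_j$ takes any prescribed value.
\end{lemma}

\begin{proof}
Choose $f_j$ uniformly at random. A given subcube of dimension at least $4j$ misses a given value with probability at most $(1-2^{-j-2})^{2^{4j}}\le \exp(-2^{3j-2})$. There are at most $3^{8j}2^{j+2}\le e^{10j}$ pairs of a subcube and a value, and $10j<2^{3j-2}$.
\end{proof}

From now on, $f_j$ is the lexicographically first function with this property, so every node can compute it.

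\section{Storing the Lengths of Overlapping Lists}\label{s:store}

This section solves the storage problem behind both of our schemes.

\paragraph{The idea of the construction.}
Suppose that a node sorts its edges by weight and must learn that the $r$th one belongs to the MST. We store $r$ in the advice of the node and of its first $r-1$ neighbors. There are two obstacles. The same neighbors may be needed by very many nodes, and the node does not know even the order of magnitude of $r$, so it does not know where to read.

The first obstacle is removed by a choice that the oracle has: when two fragments merge, either side may be responsible for the connecting edge. In Section~\ref{ss:select} we use this choice to avoid heavily used nodes. The second obstacle is removed by a chain of pointers. A short window among the first $2^j$ positions of the list holds the address of a short window among the first $2^{j+1}$ positions, and the last window holds $r$. The node follows this chain by local computation. Windows may overlap, but in Section~\ref{ss:place} we choose them so that they can be written one after another using Lemma~\ref{l:code}.

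\begin{definition}[Hierarchy of requests]
Let $X$ be a finite set, whose elements are called \emph{cells}. A \emph{hierarchy} starts with a partition of $X$ and performs a sequence of \emph{merges}. Each merge replaces at least two current parts by their union. Every replaced part $C$ has one \emph{request}, which is a list $(x_1,\dots,x_r)$ of distinct cells of $C$, with $r\ge1$.
\end{definition}

An integer $j\ge128$ is a \emph{scale} of a request of length $r$ if $2^j\le r$. For each scale $j$, the \emph{$j$-prefix} of the request consists of its first $2^j$ cells. We cut from this prefix $\lfloor 2^j/(8j)\rfloor$ consecutive disjoint blocks of $8j$ cells, starting at its beginning. They are the \emph{$j$-windows} of the request, and they are numbered from $0$. Windows of different requests are regarded as different, even if they consist of the same cells.

\subsection{Selecting the requests}\label{ss:select}

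\begin{lemma}\label{l:select}
It is possible to discard exactly one request of each merge, keep the others, and declare some windows of the kept requests \emph{admissible}, so that:
\begin{enumerate}[(a)]
\item every cell is the first cell of at most four kept requests,
\item every kept request has at least $2^j/(16j)$ admissible $j$-windows, for each of its scales $j$,
\item every cell lies in at most $j^4$ admissible $j$-windows, for each $j\ge 128$.
\end{enumerate}
\end{lemma}

\begin{proof}
Initially all requests are \emph{pending}. We maintain the invariant that every merge has either no pending request or at least two.

Suppose that $p>0$ requests are pending. Call a cell \emph{busy} if it is the first cell of at least five pending requests. Call it \emph{$j$-crowded} if it lies in the $j$-prefixes of more than $j^4$ pending requests. There are at most $p/5$ busy cells and at most $p2^j/j^4$ cells that are $j$-crowded. Give a cell mass $1$ if it is busy, and additional mass $32j/2^j$ for every $j$ for which it is $j$-crowded. Denoting mass by $\mu$, we get
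\begin{equation}\label{e:mass}
\mu(X)\le \frac p5+32p\sum_{j\ge128}\frac1{j^3}<\frac p2 .
\end{equation}

We claim that some pending request belongs to a part of mass less than $1$. Suppose not. The parts that ever appear in the hierarchy form a rooted forest, in which the children of a part are the parts merged to create it. The parts of mass at least $1$ form a subforest closed under taking parents. Its leaves are pairwise disjoint sets, so there are at most $\mu(X)$ of them. On the other hand, the number of leaves of a rooted forest is at least $\sum_v(c_v-1)$, where $v$ ranges over the internal vertices and $c_v$ is the number of children of $v$. A merge with $q\ge2$ pending requests contributes at least $q-1\ge q/2$ to this sum. Hence $\mu(X)\ge p/2$, contrary to~\eqref{e:mass}.

Keep a pending request whose part has mass less than $1$. For each of its scales $j$, declare admissible those of its $j$-windows that currently contain no $j$-crowded cell. The request stops being pending. If its merge now has exactly one pending request, discard that request. This restores the invariant, and we repeat until no request is pending.

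When a request is kept, its $j$-prefix has fewer than $2^j/(32j)$ cells that are $j$-crowded. It has $\lfloor 2^j/(8j)\rfloor\ge 3\cdot 2^j/(32j)$ disjoint $j$-windows, which proves~(b).

For (c), consider the first kept request that has an admissible $j$-window containing a given cell $x$. Just before this request was kept, $x$ was not $j$-crowded, and this request and all those kept later were pending. Each request has at most one $j$-window containing $x$, so (c) follows. Similarly, $x$ was not busy just before the first request starting with $x$ was kept, which proves~(a).
\end{proof}

\subsection{Choosing the windows}\label{ss:place}

\begin{lemma}\label{l:place}
It is possible to choose one $j$-window $W(\rho,j)$ for every kept request $\rho$ and every scale $j$ of $\rho$, and to order all chosen windows, so that at most half of the cells of each chosen window lie in earlier ones.
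\end{lemma}

\begin{proof}
By Lemma~\ref{l:select}(c), an admissible $j$-window meets fewer than $8j^5$ other admissible $j$-windows. Color the admissible $j$-windows greedily with $8j^5$ colors, so that windows of the same color are disjoint. For each pair $(\rho,j)$, take a most frequent color among the admissible $j$-windows of $\rho$. Its windows of this color are the \emph{options} of the pair, and their union is the \emph{region} of the pair. By Lemma~\ref{l:select}(b), the number of options is at least
\[
N_j=\frac{2^j}{128\,j^6},
\]
so the region has at least $8jN_j$ cells.

We choose windows in stages indexed by a scale and a color, in lexicographic order. In stage $(j,c)$ we choose one option for every pair $(\rho,j)$ whose color is $c$. All options considered in one stage are pairwise disjoint. A cell is \emph{covered} once it lies in a chosen window. Put
\[
\sigma_j=\sum_{i\ge j}\frac{i^4}{N_i}=128\sum_{i\ge j}\frac{i^{10}}{2^i}.
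\]
We show by induction that each stage of scale $j$ can be carried out so that:
\begin{enumerate}[(i)]
\item every window chosen in the stage was at most half covered before the stage,
\item the covered fraction of every region of a later stage grows by at most $4\sigma_j$.
\end{enumerate}
Property (i) proves the lemma, if we order the windows by stages, and arbitrarily within a stage.

For $i\ge128$, the ratio of consecutive terms of each of the sequences $i^{10}2^{-i}$ and $i^{15}2^{-i}$ is less than $2/3$. Hence $\sigma_j\le384j^{10}2^{-j}$, and
\begin{equation}\label{e:total}
\sum_{j\ge128}8j^5\cdot4\sigma_j\le 12288\cdot3\cdot128^{15}\cdot2^{-128}<\frac14 .
\end{equation}

Consider a stage of scale $j$. By (ii) for the earlier stages and by \eqref{e:total}, at most a quarter of each region of this stage is covered. So, for each pair of the stage, at least half of its options are at most half covered. Distribute weight $1$ uniformly over these options. Each of them gets weight at most $2/N_j$.

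Apply Lemma~\ref{l:round} to these weights. The columns are the weighted options, grouped by pairs, and the rows are the regions of later stages. The entry for a region $R$ and an option $W$ is $|W\cap R|/|R|$. Since the options are disjoint, the value of each row is at most $2/N_j\le2\sigma_j$. A cell lies in at most $i^4$ regions of scale $i$, by Lemma~\ref{l:select}(c). Hence each column sum is at most
\[
8j\sum_{i\ge j}\frac{i^4}{8iN_i}\le\sigma_j .
\]
Lemma~\ref{l:round} selects one weighted option for each pair so that every row has value at most $4\sigma_j$. This gives (i) and (ii).
\end{proof}

\subsection{Encoding and decoding}

Let $\rho$ be a kept request of length $r$. For $j=127$ and for each scale $j$ of $\rho$, define the \emph{$j$th record} of $\rho$ as the following string of $j+2$ bits.
\begin{itemize}
\item If $r<2^{j+1}$, it is the bit $0$ followed by $r$, written on $j+1$ bits.
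\item Otherwise, it is the bit $1$ followed by the number of the window $W(\rho,j+1)$, written on $j+1$ bits.
\end{itemize}
The $127$th record, which has $129$ bits, is the \emph{key} of $\rho$.

We assign a bit $\beta(x)$ to each cell $x$ by going through the chosen windows in the order of Lemma~\ref{l:place}. When we reach $W(\rho,j)$, at most $4j$ of its $8j$ cells already have bits. By Lemma~\ref{l:code}, we can assign bits to the others so that $f_j$ maps the bits of the window to the $j$th record of $\rho$. An assigned bit is never changed. Cells outside all chosen windows get $0$.

\medskip
\noindent Procedure {\tt Decode}.\\
The input is a key and a binary string. Start with $j=127$ and with the key as the current record. While the current record begins with $1$, increase $j$ by one, locate in the string the $j$-window whose number is given by the record, and apply $f_j$ to its bits to get the next record. When the current record begins with $0$, return the integer that it contains.

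\begin{corollary}\label{c:store}
In any hierarchy, one can discard exactly one request of each merge, and assign bits to cells and $129$-bit keys to the kept requests, with the following properties. Every cell is the first cell of at most four kept requests. Given the key of a kept request $(x_1,\dots,x_r)$ and any string beginning with $\beta(x_1)\cdots\beta(x_r)$, Procedure {\tt Decode} returns $r$.
\end{corollary}

\begin{proof}
The first property is Lemma~\ref{l:select}(a). For the second, by induction on $j$, the current record is the $j$th record of the request. Indeed, the procedure reads a $j$-window only if $2^j\le r$, so it reads only the first $r$ bits of the string.
\end{proof}

\section{MST in Two Rounds}\label{s:two}

\subsection{From a network to a hierarchy}\label{ss:hier}

We describe the reduction in a generality that will also serve in Section~\ref{s:one}. Let $F$ be a spanning forest contained in some MST. Let the cells be the sets of a partition of $V$ such that each cell lies inside one component of $F$. We identify a set of cells with its union.

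Each node $u$ orders its edges by weight, breaking ties by port number. Its \emph{list} $L(u)$ consists of its own cell, followed by the cells of its neighbors in this order, where only the first occurrence of each cell is retained.

The hierarchy starts with the components of $F$. As long as there are at least two parts, we proceed as follows. In every part $C$, choose a node $u_C$ incident to a lightest edge leaving $C$. Let $e_C$ be the first edge in the order of $u_C$ that leaves $C$. Then $e_C$ is also a lightest edge leaving $C$. Let $C$ point to the part containing the other endpoint of $e_C$. These pointers contain a directed cycle of length at least two, and we merge the parts of one such cycle, as in the algorithm of Edmonds \cite{Ed}.

The request of a merged part $C$ is the longest prefix of $L(u_C)$ consisting of cells of $C$. We call $u_C$ the \emph{reader} and $e_C$ the \emph{edge} of this request. The first cell of the request contains its reader. If the request has length $r$, then its edge is the first edge of the reader that leads to the $(r+1)$st cell of the reader's list.

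\begin{lemma}\label{l:mst}
If exactly one request of each merge is discarded, in any way, then the edges of the kept requests together with $F$ form an MST.
\end{lemma}

\begin{proof}
We use the standard cut rule. If an edge set $A$ is contained in some MST, no edge of $A$ leaves a set $C$, and $e$ is a lightest edge leaving $C$, then $A\cup\{e\}$ is contained in some MST.

Start with the edges of $F$ and follow the merges. We maintain that the current edge set is contained in some MST and that its components are the current parts. Write the cycle of the next merge as $C_1\to C_2\to\dots\to C_k\to C_1$, where the request of $C_k$ is the discarded one. Add the edges $e_{C_{k-1}},e_{C_{k-2}},\dots,e_{C_1}$, in this order. When $e_{C_i}$ is added, every earlier edge either lies inside a part or joins $C_l$ to $C_{l+1}$ for some $i<l<k$. None of them leaves $C_i$, so the cut rule applies. The added edges connect $C_1,\dots,C_k$, which preserves the invariant. At the end, the edge set connects all nodes, so it is an MST.
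\end{proof}

\subsection{Advice and algorithm}

Let $F$ have no edges and let every node be a separate cell. Then $L(u)$ consists of $u$ and its neighbors, and the edge of a request of length $r$ is the $r$th edge of its reader.

\paragraph{Advice.}
The oracle applies Corollary~\ref{c:store} to the hierarchy of Section~\ref{ss:hier} and roots the resulting MST at an arbitrary node. The \emph{direction bit} of a kept request says whether its reader is the child or the parent on its edge. The advice of a node $u$ consists of $\beta(u)$, followed by the key and the direction bit of each kept request whose reader is $u$.

\paragraph{Algorithm \textsc{TwoRoundMST}.}
\begin{itemize}
\item[] \textbf{Round 1.} Every node $u$ sends $\beta(u)$ to all its neighbors. It then arranges its own bit and the received bits in the order of $L(u)$, and runs {\tt Decode} on this string with each of its keys. This identifies the edges of its requests.
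\item[] \textbf{Round 2.} Every node sends $1$ on those identified edges on which it is the parent, and $0$ on all other edges.
\end{itemize}
A node outputs the port of an identified edge on which it is the child, or the port on which it received $1$ in Round~2. If there is no such port, it declares itself the root.

\begin{theorem}\label{t:two}
Algorithm \textsc{TwoRoundMST} constructs a rooted MST of every anonymous network in two rounds, using advice of size at most $521$ and one-bit messages.
\end{theorem}

\begin{proof}
By Corollary~\ref{c:store}, every node is the reader of at most four kept requests, so its advice has at most $1+4(129+1)=521$ bits. The number of its requests is determined by the length of the advice. Each request is a prefix of the list of its reader, so Corollary~\ref{c:store} also shows that the reader identifies the correct edge. By Lemma~\ref{l:mst}, the identified edges form an MST. On each of them, the child either is the reader or is notified by the reader in Round~2.
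\end{proof}

\section{MST with One Bit of Advice}\label{s:one}

We now work in the CONGEST model. After one round, the endpoints of each edge know both their identifiers. We order edges by weight and break ties by these identifiers. We may thus assume that weights are distinct, and we let $T$ be the unique MST. Fix $K=2048$.

The plan is to form cells of bounded size, each large enough to hold all keys of its nodes with one bit per node. In Section~\ref{ss:forest} we compute, without advice, a forest $F\subseteq T$ whose components have at least $K$ nodes. In Section~\ref{ss:cells} we cut these components into cells.

\subsection{A forest computed without advice}\label{ss:forest}

\begin{lemma}\label{l:forest}
The following can be done in $O(1)$ rounds without advice. If $n<K$, every node learns the whole network. Otherwise, every node learns its parent and children in a rooted spanning forest $F\subseteq T$ all of whose components have at least $K$ nodes.
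\end{lemma}

\begin{proof}
A \emph{fragment} is a connected component of a graph $(V,E')$, where $E'$ is an initial segment of the edges in the order of weight. Any two fragments are nested or disjoint, and each is spanned by a subtree of $T$. Hence the maximal fragments with fewer than $K$ nodes partition $V$. We call them \emph{pieces}.

Each node selects its $K$ lightest edges, or all its edges if it has fewer, and regards them as directed away from itself. Every node $v$ learns the selected edges of all nodes reachable from $v$ in at most $K$ steps. To do so, each node repeats the following $K$ times: it sends what it knows to all neighbors, and retains only what comes from its out-neighbors. Every node holds $O(1)$ edges throughout, so this takes $O(1)$ rounds.

Fix an initial segment $E'$, and let $Y$ be the set reachable from $v$ along selected edges of $E'$. Node $v$ can tell whether $|Y|<K$. If so, each node of $Y$ selected at most $K-2$ edges of $E'$, and therefore selected all its edges of $E'$. Thus $Y$ is a fragment. The lightest edge leaving $Y$, if there is one, is also selected, since at most $K-2$ edges precede it at its endpoint in $Y$. Consequently $v$ knows its piece, the subtree of $T$ spanning it, and the lightest edge leaving it. If $n<K$, the piece is $V$, and $v$ knows the whole network.

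Let $n\ge K$. Let $F$ consist of the subtrees spanning the pieces and of the lightest edge leaving each piece. Then $F\subseteq T$. Let each piece point along its lightest leaving edge. As weights are distinct, the unique cycle of pointers in a component of $F$ consists of two pieces $Q,Q'$ pointing along the same edge $e$. Both are components of the graph of edges lighter than $e$, so $Q\cup Q'$ is a fragment. By maximality of pieces, $|Q\cup Q'|\ge K$.

Root the component at the endpoint of $e$ with the smaller identifier. Then the subtree of each piece is oriented toward the endpoint of its lightest leaving edge. The nodes learn the root and their parents and children in $O(1)$ further rounds.
\end{proof}

From now on we assume that $n\ge K$.

\subsection{Advice and algorithm}\label{ss:cells}

\paragraph{Cells.}
Order the children of each node of $F$ by identifier. Let $B$ be the usual binary representation of $F$: the children of $v$ in $B$ are its first child and its next sibling in $F$, when they exist. The forests $B$ and $F$ have the same components and roots. An edge between siblings is routed through their parent, so each edge of $F$ carries $O(1)$ edges of $B$. Hence a round of communication in $B$ can be simulated in $O(1)$ rounds.

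A node is a \emph{head} if it is a root, or if its depth in $B$ is a multiple of $K$ and it has a descendant $K-1$ levels below it. The \emph{cell} of a head $h$ consists of the nodes whose nearest ancestor in $B$ among the heads is $h$. Here and below, a node counts as its own ancestor. The \emph{level} of a node is its distance in $B$ from its head.

All levels are at most $2K-2$, since otherwise some node of level $K$ would be a head. Thus every cell has fewer than $2^{2K}$ nodes. Every cell also has at least $K$ nodes: it either is a whole component of $F$, or contains a downward path with levels $0,\dots,K-1$.

\paragraph{Descriptions of cells.}
The oracle applies Corollary~\ref{c:store} to the hierarchy of Section~\ref{ss:hier} for this forest and these cells. By Lemma~\ref{l:mst}, the edges of the kept requests complete $F$ to $T$. The oracle roots $T$ arbitrarily and defines direction bits as before.

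In each component of $F$, let $x$ be the node closest to the root of $T$, and call the ancestors of $x$ in $F$ \emph{marked}. The edges of $F$ that are oriented differently in $T$ are exactly those between marked nodes. All marked nodes lie on the path $P$ of $B$ from the root of the component to $x$. A node of $P$ other than $x$ is marked if and only if the next node of $P$ is its first child in $F$. Therefore the marks in a cell are determined by the last node of $P$ in this cell and by the mark of that node.

In a cell $Y$ of size $s$, we name a node by the rank of its identifier, using $\lceil\log s\rceil$ bits. The \emph{description} of $Y$ consists of:
\begin{itemize}
\item the bit $\beta(Y)$, and three bits for the number of kept requests with a reader in $Y$,
\item the name of the reader, the key and the direction bit of each of these at most four requests,
\item a bit saying whether $P$ meets $Y$ and, if it does, the name and the mark of the last node of $P$ in $Y$.
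\end{itemize}
Its length is at most $526+5\lceil\log s\rceil$, which is at most $(s-15)/2$ because $s\ge2048$.

\paragraph{Advice.}
For each head that is not a root, the oracle gives the bit $1$ to two nodes of its cell that have levels $1$ and $2$ and are adjacent in $B$. We call this pair a \emph{marker}.

A cell has at most $15$ nodes of level at most $3$. Split its other nodes by the parity of their levels, and take the larger class, preferring even levels in case of a tie. This class has at least $(s-15)/2$ nodes. The oracle writes the description of the cell on them, one bit per node in the order of identifiers. All remaining nodes get $0$.

\paragraph{Algorithm \textsc{OneBitMST}.}
\begin{itemize}
\item[] \textbf{Stage 1.} Compute $F$ and $B$.
\item[] \textbf{Stage 2.} Recognize as heads the roots and every node that has, in $B$, a child with advice $1$ which itself has a child with advice $1$. Every node learns its whole cell, including the advice, and reads the description.
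\item[] \textbf{Stage 3.} Every node sends to all its neighbors in $G$ the identifier of its head, the bit $\beta$ of its cell, and its mark. Each reader $u$ forms $L(u)$ and uses {\tt Decode} to identify the edges of its requests.
\item[] \textbf{Stage 4.} Execute Round 2 of \textsc{TwoRoundMST}.
\end{itemize}
An unmarked node outputs the port to its parent in $F$. A node with a marked child in $F$ outputs the port to this child. The remaining node of each component decides as in \textsc{TwoRoundMST}.

\begin{theorem}\label{t:one}
Algorithm \textsc{OneBitMST} constructs a rooted MST of every network in $O(1)$ rounds of the CONGEST model, using one bit of advice per node.
\end{theorem}

\begin{proof}
We first check that two nodes with advice $1$ are adjacent in $B$ only if they form a marker. Within a cell, the nodes holding the description have levels of equal parity and at least $4$. So they are adjacent neither to each other nor to the marker. An edge of $B$ between different cells contains a head, and heads have advice $0$. Hence Stage~2 finds the correct heads, cells and descriptions.

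By Corollary~\ref{c:store} and Lemma~\ref{l:mst}, Stage~3 identifies exactly the edges of $T$ outside $F$. The direction bits orient these edges, and the marks orient the edges of $F$. Thus all outputs are correct.

Stage~1 takes $O(1)$ rounds by Lemma~\ref{l:forest}. So does Stage~2, because cells are connected in $B$ and have bounded size. Stages~3 and~4 send $O(\log n)$ bits over each edge.
\end{proof}

\section{Lower Bound on the Size of Advice for One Round}\label{s:lower}

In Section~\ref{s:two}, an edge could be decoded at either endpoint, and the second round informed the child. With only one round, the child must find the edge itself. We show that this requires long advice.

\paragraph{The idea of the proof.}
We hide a permutation $\pi$ in the network. A node $v_i$ sees the set $\{\pi(1),\dots,\pi(i)\}$ but not its order, and finding its parent amounts to finding $\pi(i)$. The advice of a few nodes then determines the whole permutation, from its last element to its first.

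\paragraph{The networks.}
For sufficiently large $n$, let $k$ be the largest integer with $k^2+7k+2\le n$, so that $k>\sqrt n-5$. For a permutation $\pi$ of $[k]$, put $S_i=\{\pi(1),\dots,\pi(i)\}$. The graph $H_\pi$ contains the path
\[
z_1,\ v_1,\ u_{\pi(1)},\ y_{\pi(1)},\ z_2,\ v_2,\ u_{\pi(2)},\ y_{\pi(2)},\ \dots,\ z_k,\ v_k,\ u_{\pi(k)},\ y_{\pi(k)},\ z_{k+1}.
\]
For all $i,a\in[k]$, node $u_a$ is incident to an edge $g_{i,a}$. Its other endpoint is $v_i$ if $a\in S_i$, and a new leaf otherwise. In particular, $g_{i,\pi(i)}$ is the edge of the path between $v_i$ and $u_{\pi(i)}$. The weights are
\[
w(u_ay_a)=a,\qquad w(z_iv_i)=k+i,\qquad w(y_{\pi(i)}z_{i+1})=2k+i,\qquad w(g_{i,a})=(i+2)k+a .
\]
They are distinct, and $H_\pi$ has $4k+1+k(k-1)/2$ nodes.

The network $G_\pi$ consists of two copies of $H_\pi$, with the weights in the second copy increased by $(k+3)k$. We join the two copies of $z_{k+1}$ by an edge, and attach leaves to one of them to get exactly $n$ nodes. These new edges have distinct larger weights, and the new leaves count as part of the copy to which they are attached. At every node, ports are numbered in the order of weight. The nodes $u_a,y_a,v_i,z_i$ of both copies have distinct identifiers from $[n]$ that do not depend on $\pi$. The other nodes get the remaining identifiers.

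\begin{lemma}\label{l:parent}
For every choice of a root in the MST of $G_\pi$, there is a copy of $H_\pi$ in which the parent of $v_i$ is $u_{\pi(i)}$ for all $i\in[k]$.
\end{lemma}

\begin{proof}
Consider an edge $g_{i,\pi(j)}$ with $j<i$. It closes a cycle with the part of the path between $u_{\pi(j)}$ and $v_i$. This part consists of edges $g_{l,\pi(l)}$ with $l<i$ and of edges of the other three types, all of which are lighter than $g_{i,\pi(j)}$. Hence $g_{i,\pi(j)}$ is not in the MST. Deleting all such edges in both copies leaves a spanning tree, which is therefore the MST. In the copy that does not contain the root, the path is oriented toward $z_{k+1}$.
\end{proof}

\begin{theorem}\label{t:lower}
Every $(m,1)$-advising scheme for MST on $n$-node networks has $m\ge\frac16\log n-O(1)$. This holds in the LOCAL model, even if $n$ is known and all identifiers and all weights are distinct.
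\end{theorem}

\begin{proof}
Run the scheme on $G_\pi$ and take the copy given by Lemma~\ref{l:parent}. Write down which copy it is, and the advice of its $3k$ nodes $u_i,v_i,z_i$, for $i\in[k]$. We claim that these data determine $\pi$.

The initial knowledge of $u_a$ and of $z_i$, apart from advice, does not depend on $\pi$. So the data determine the message that $u_a$ sends on each edge $g_{i,a}$ and the message that $z_i$ sends to $v_i$. If we also know $S_i$, then we know the initial knowledge of $v_i$ and the message that it receives on each port. Hence we know its output, which reveals $\pi(i)$, and thus also $S_{i-1}=S_i\setminus\{\pi(i)\}$. Starting from $S_k=[k]$, we recover $\pi(k),\pi(k-1),\dots,\pi(1)$. This proves the claim.

There are fewer than $2^{m+1}$ strings of length at most $m$. Therefore $k!\le2\cdot2^{3k(m+1)}$, which gives $m\ge\frac13\log k-O(1)=\frac16\log n-O(1)$.
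\end{proof}

Since the port to the parent can be given directly as advice, Theorems~\ref{t:two} and~\ref{t:lower} yield the following corollary.

\begin{corollary}
The optimal size of advice for constructing a rooted MST in $t$ rounds is $\Theta(\log n)$ for $t\le1$, and $O(1)$ for every $t\ge2$.
\end{corollary}

\section{Conclusion}

We showed that advice of constant size makes the construction of a minimum spanning tree a local task in all networks, and that the optimal time for such advice is exactly two rounds. We also showed that one bit per node suffices for constant time.

Our two schemes optimize the two parameters separately: one uses two rounds and many bits, and the other uses one bit and many rounds. This leaves the following question. What is the smallest size of advice that permits the construction of an MST in two rounds, and in particular, is one bit enough?

\end{document}
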